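\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\vtet}{v_{\mathrm{tet}}}
\newcommand{\voct}{v_{\mathrm{oct}}}
\newcommand{\vcub}{v_{\mathrm{cuboct}}}

\title{Divides and right-angled polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Furutani and Koda showed that the exterior of the link of a connected prime divide, other than the Hopf link, is a Dehn filling of a hyperbolic $3$-manifold whose volume can be read off from the double points of the divide.
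We give a short, elementary proof of their theorem.
The directions tangent and normal to the divide cut the manifold into four blocks for each double point.
Every block is a right-angled hyperbolic polyhedron, and blocks of different double points meet only along rigid triangles.
The proof uses no shadows and no link diagrams, and a single gluing argument covers all types of double points.
\end{abstract}

\maketitle

\begin{small}
\hspace{2em} \textbf{2020 Mathematics Subject Classification}: 57K32; 57K10, 32S55
\end{small}

\section*{Introduction}

Let $D \subset \CC$ be the closed unit disk, and regard
$S^3 = \{ (x,u) \in \CC^2 \mid |x|^2 + |u|^2 = 1 \}$
as a set of tangent vectors to $D$.
The fiber of the projection $\rho : S^3 \to D$, $\rho(x,u) = x$, is a circle over each interior point and a single point over each point of $\partial D$.
A \textit{divide} $P$ is a finite union of smooth arcs and circles, properly immersed in $D$ and in general position.
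A'Campo \cite{AC98} associated with it the link
\[ L_P := \{ (x,u) \in S^3 \mid x \in P,\ u \text{ is tangent to } P \text{ at } x \} . \]
The links of plane curve singularities arise in this way.
We call $P$ \textit{prime} when $L_P$ is a prime link.

Suppose that $P$ is connected.
The components of $D - P$ are its \textit{regions}. Those that meet $\partial D$ are \textit{external}, and the others are \textit{internal}.
Mark one point in each internal region, let $Z$ be the set of marked points, and let $M_P$ be the exterior of the link $L_P \cup \rho^{-1}(Z)$. Thus
\[ \Int M_P \cong S^3 - \bigl( L_P \cup \rho^{-1}(Z) \bigr) , \]
and the exterior of $L_P$ is a Dehn filling of $M_P$.
This is the manifold studied by Furutani and Koda \cite{FK25}, who describe it as the exterior of $L_P$ with the solid torus over a disk in each internal region removed.

Each double point of $P$ has four \textit{corners}, which we call internal or external according to the regions containing them.
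For a prime divide, the types of double points in \cite{FK25} are the following.
\begin{center}
\begin{tabular}{c|cccccc}
Type & $1$ & $2$ & $3$ & $4$-$2$ & $5$-$3$ & $6$-$3$ \\ \hline
external corners & none & one & two opposite & two adjacent & three & four
\end{tabular}
\end{center}
Write $\vtet$, $\voct$ and $\vcub$ for the volumes of the regular ideal tetrahedron, octahedron and cuboctahedron.
The purpose of this paper is to give a simpler proof of the main theorem of \cite{FK25}.

\begin{theorem}[Furutani--Koda]
\label{thm:intro}
Suppose that the divide $P$ is connected and prime and has a double point.
If Type $6$-$3$ occurs, then $L_P$ is the Hopf link.
If it does not, then $\Int M_P$ carries a complete hyperbolic metric of volume
\begin{equation}
\label{eq:volume}
10 n_3 \vtet + (4 n_1 + 2 n_4 + n_5) \voct + n_2 \vcub ,
\end{equation}
where $n_1, \ldots, n_5$ count the double points of Types $1$, $2$, $3$, $4$-$2$, $5$-$3$, in this order.
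\end{theorem}

The original proof uses Turaev's reconstruction from shadows, following Costantino and Thurston \cite{CT08}.
It builds a handlebody over each double point and works out its face pairings, one type at a time.
Type $3$ needs a separate method there: a particular link is compared, by twists and an isotopy of diagrams, with a link whose exterior was triangulated by ten tetrahedra in \cite{CT08, FK21}.

Our starting point is that, once the crossings are orthogonal, the \emph{fourth power} of the unit tangent vector is a continuous function on $P$.
It extends to $D - Z$, and its fourth roots cut every fiber into four quadrants.
Over each double point we obtain four copies of one block, whose faces are given by the same formula for all types.
Each block is a right-angled polyhedron. In particular the block of Type $3$ is just two quarters of a regular ideal cube.
Four right angles meet around every edge, and completeness holds because opposite sides of a rectangle are equal.
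No face pairings have to be listed.

Several ingredients come from earlier work.
For the four types other than Type $3$, a division into four congruent parts, and the shapes of those parts, already appear in \cite{FK25}.
The view of an ideal octahedron as a thickened square with two crossing arcs removed is well known; see \cite[Lemma 4.1]{PPR23} for its use in unit tangent bundles.
The block of Type $5$-$3$ is the right-angled bipyramid studied in \cite{EV25}.
Our coordinates on $S^3$ are those used in Hirasawa's method \cite{Hir02}, except that we measure angles from a direction that follows $P$.
What is added here is the direct construction of the blocks, the block of Type $3$, and the uniform gluing argument.

The regular polyhedra and the volume bound of \cite{FK25} are recovered at once.

\begin{corollary}
\label{cor:intro}
In the second case of Theorem $\ref{thm:intro}$, the manifold $\Int M_P$ is tiled by $10 n_3$ tetrahedra, $4n_1 + 2n_4 + n_5$ octahedra and $n_2$ cuboctahedra, all regular and ideal.
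If $L_P$ is hyperbolic, its volume is less than \eqref{eq:volume}.
\end{corollary}

\section{Preliminaries}

\subsection{Divides}

We view a divide as a graph whose vertices are its double points and its endpoints on $\partial D$.
An edge is \textit{inner} if both of its ends are double points, possibly the same one.

A diffeomorphism $f$ of $D$ acts on tangent directions, and so induces a homeomorphism of $S^3$ that takes fibers to fibers and $L_P$ to $L_{f(P)}$.
We may therefore assume that the branches of $P$ cross at right angles.

The following result is needed only to express primeness in terms of the regions.

\begin{theorem}[{A'Campo \cite[Theorem 1 and \S 3, Remark 1]{AC98}}]
\label{thm:ACampo}
If $P$ is a single immersed arc with $\delta$ double points, then $L_P$ is a fibered knot whose fiber has first Betti number $2\delta$.
In particular, $L_P$ is nontrivial when $\delta > 0$.
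\end{theorem}

\subsection{Three ideal polyhedra}
\label{subsec:solids}

We use the Klein model of hyperbolic space on the ball $y_1^2 + y_2^2 + y_3^2 < 2$.
The regular ideal octahedron $O$, cuboctahedron $K$ and cube $C$ have the vertices
\begin{align*}
O &: \quad (0,0,\pm\sqrt{2}),\ (\pm 1, \pm 1, 0), \\
K &: \quad (\pm 1, \pm 1, 0),\ (\pm 1, 0, \pm 1),\ (0, \pm 1, \pm 1), \\
C &: \quad (\pm r, 0, \pm h),\ (0, \pm r, \pm h), \qquad \text{where } h = \sqrt{2/3},\ r = \sqrt{2}\, h .
\end{align*}
By symmetry, the horospherical section at any vertex is an equiangular Euclidean polygon.
Hence $O$ and $K$ are right-angled, and the dihedral angles of $C$ are $\pi/3$.
Four alternate vertices of $C$ span a regular ideal tetrahedron.
The rest of $C$ consists of four ideal tetrahedra, each with three angles $\pi/3$ at one vertex and hence regular.
Thus $\vol C = 5 \vtet$.

The perpendicular planes $y_1 = 0$ and $y_2 = 0$ are planes of symmetry of all three solids.
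So they are perpendicular to the faces that they cut in two, and they bisect the angles along the edges that they contain.
They contain the four vertical edges of $C$, and no edge of $O$ or $K$.
We set $H := \{ y_1 \geq 0,\ y_2 \geq 0 \}$.

\section{The hyperbolic structure on $\Int M_P$}

From now on, $P$ is a connected prime divide with at least one double point.

\begin{proposition}
\label{prop:prime}
Every inner edge of $P$ has an internal region on at least one side.
\end{proposition}

\begin{proof}
Otherwise some properly embedded arc $\gamma \subset D$ meets $P$ just once, crossing an inner edge.
It splits $P$ into connected divides $P_1$ and $P_2$, each with an endpoint and a double point.
The sphere $\rho^{-1}(\gamma)$ meets $L_P$ twice and exhibits it as $L_{P_1} \# L_{P_2}$ (compare \cite[\S 4]{AC98}).
If $L_{P_j}$ is a knot, then $P_j$ is a single immersed arc, and Theorem \ref{thm:ACampo} applies.
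So neither summand is the trivial knot, which contradicts primeness.
\end{proof}

Consequently, an edge leaving a double point ends on $\partial D$ if and only if the two corners beside it are external.
If Type $6$-$3$ occurs, connectedness therefore forces $P$ to consist of two arcs crossing once.
We may take them to be the real and imaginary diameters of $D$.
Then $L_P$ is the intersection of $S^3$ with the complementary planes $\RR^2$ and $\sqrt{-1}\,\RR^2$, which is the Hopf link.
This proves the first assertion of Theorem \ref{thm:intro}, and we assume below that Type $6$-$3$ does not occur.

\subsection{Decomposition into blocks}

For each inner edge choose a \textit{cutting arc}, which crosses that edge once and is otherwise disjoint from $P$.
On each side it runs to the marked point if the region there is internal, and to $\partial D$ if the region is external.
Choose these arcs to be disjoint away from $Z$.

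Since $P$ is connected, each region is an open disk, a half-disk meeting $\partial D$ in an interval, or an annulus containing $\partial D$.
The cutting arcs divide it into disks, one for each of its corners.
Hence cutting $D$ open along all the arcs leaves one disk $\Delta_c$ for each double point $c$.
See Figure \ref{fig:cells}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.82, font=\footnotesize]
\foreach \s/\t in {0/1, 3.6/2, 7.2/3, 10.8/{4-2}, 14.4/{5-3}} {
  \begin{scope}[xshift=\s cm]
  \draw (-1,0) -- (1,0);
  \draw (0,-1) -- (0,1);
  \node at (-0.5,0.2) {$a$};
  \node at (0.2,-0.5) {$b$};
  \node at (0,-1.95) {Type \t};
  \end{scope}
}
\begin{scope}
\draw[dashed] (-1,-1) rectangle (1,1);
\foreach \p in {(1,1),(-1,1),(-1,-1),(1,-1)} {\draw[fill=white] \p circle (2.5pt);}
\node at (1.2,1.3) {$v_1$}; \node at (-1.2,1.3) {$v_2$};
\node at (-1.2,-1.3) {$v_3$}; \node at (1.2,-1.3) {$v_4$};
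\end{scope}
\begin{scope}[xshift=3.6cm]
\draw[dashed] (0.5,1) -- (-1,1) -- (-1,-1) -- (1,-1) -- (1,0.5);
\draw[very thick] (1,0.5) -- (0.5,1);
\foreach \p in {(-1,1),(-1,-1),(1,-1)} {\draw[fill=white] \p circle (2.5pt);}
\node at (1.35,0.5) {$p_1$}; \node at (0.5,1.3) {$q_1$};
\node at (-1.2,1.3) {$v_2$}; \node at (-1.2,-1.3) {$v_3$}; \node at (1.2,-1.3) {$v_4$};
\end{scope}
\begin{scope}[xshift=7.2cm]
\draw[dashed] (0.5,1) -- (-1,1) -- (-1,-0.5);
\draw[dashed] (-0.5,-1) -- (1,-1) -- (1,0.5);
\draw[very thick] (1,0.5) -- (0.5,1);
\draw[very thick] (-1,-0.5) -- (-0.5,-1);
\foreach \p in {(-1,1),(1,-1)} {\draw[fill=white] \p circle (2.5pt);}
\node at (1.35,0.5) {$p_1$}; \node at (0.5,1.3) {$q_1$};
\node at (-1.35,-0.5) {$p_3$}; \node at (-0.5,-1.3) {$q_3$};
\node at (-1.2,1.3) {$v_2$}; \node at (1.2,-1.3) {$v_4$};
\end{scope}
\begin{scope}[xshift=10.8cm]
\draw[dashed] (0.5,1) -- (-1,1) -- (-1,-1) -- (0.5,-1);
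\draw[very thick] (0.5,-1) .. controls (0.85,-0.7) and (1,-0.4) .. (1,0)
  .. controls (1,0.4) and (0.85,0.7) .. (0.5,1);
\foreach \p in {(-1,1),(-1,-1)} {\draw[fill=white] \p circle (2.5pt);}
\node at (0.5,1.3) {$q_1$}; \node at (0.5,-1.3) {$p_4$};
\node at (-1.2,1.3) {$v_2$}; \node at (-1.2,-1.3) {$v_3$};
\end{scope}
\begin{scope}[xshift=14.4cm]
\draw[dashed] (-1,0.5) -- (-1,-1) -- (0.5,-1);
\draw[very thick] (0.5,-1) .. controls (0.85,-0.7) and (1,-0.4) .. (1,0)
  arc (0:90:1) .. controls (-0.4,1) and (-0.7,0.85) .. (-1,0.5);
\draw[fill=white] (-1,-1) circle (2.5pt);
\node at (-1.35,0.5) {$q_2$}; \node at (0.5,-1.3) {$p_4$};
\node at (-1.2,-1.3) {$v_3$};
\end{scope}
\end{tikzpicture}
\caption{The disks $\Delta_c$. Cutting arcs are dashed and $\partial D$ is thick. The leg $e_1$ points to the right and $e_2$ points up.}
\label{fig:cells}
\end{figure}

Inside $\Delta_c$ the divide has four legs $e_1, \ldots, e_4$, in cyclic order with indices modulo $4$.
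They form two strands $a = e_1 \cup e_3$ and $b = e_2 \cup e_4$, and we write $s_i$ for the strand containing $e_i$.
Corner $i$ is the corner between $e_i$ and $e_{i+1}$.
Let $\gamma_i \subset \partial \Delta_c$ be the cutting arc met by $e_i$, or just the endpoint of $e_i$ if this lies on $\partial D$.
The part of $\partial \Delta_c$ between $\gamma_i$ and $\gamma_{i+1}$ runs from a point $p_i \in \gamma_i$ to a point $q_i \in \gamma_{i+1}$.
It is an arc of $\partial D$ if corner $i$ is external, and a single marked point $v_i = p_i = q_i$ if corner $i$ is internal.

\begin{definition}
Take $\Delta_c \times [0, \pi/2]$ and shrink $\{x\} \times [0,\pi/2]$ to a point for each $x \in \partial D$.
The \textit{block} $B_c$ is the resulting ball with the arcs
\[ a \times \{0\}, \qquad b \times \{\pi/2\}, \qquad \{v_i\} \times [0, \pi/2] \quad (\text{corner $i$ internal}) \]
removed.
\end{definition}

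The removed arcs are disjoint and lie on the boundary, so we may shrink each of them to an \textit{ideal vertex}, again denoted by $a$, $b$ or $v_i$.
Then $B_c$ is a ball minus its ideal vertices, and it has two kinds of faces.
The \textit{wall} $W_i$ is the face over $\gamma_i$.
The \textit{mirrors} $F_1, F_3$ are the halves into which $b$ divides the top $\Delta_c \times \{\pi/2\}$, and the mirrors $F_2, F_4$ are the halves into which $a$ divides the bottom $\Delta_c \times \{0\}$. They are numbered so that $e_i$ lies under or on $F_i$.
Reading around their boundaries, we find the vertices
\begin{equation}
\label{eq:faces}
W_i = ( s_i,\ q_{i-1},\ p_i ), \qquad F_i = ( s_{i+1},\ p_{i-1},\ q_{i-1},\ p_i,\ q_i ) ,
\end{equation}
with repetitions omitted.
If $e_i$ ends on $\partial D$, then $q_{i-1} = p_i = s_i$ and there is no wall $W_i$.
The \textit{finite} vertices are the ends of cutting arcs on $\partial D$.
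Note that two walls of a block have at most an ideal vertex in common.

\begin{lemma}
\label{lem:blocks}
The manifold $\Int M_P$ is obtained from four copies of each block $B_c$ as follows.
\begin{enumerate}
\item Each mirror is glued by the identity to the same mirror of another copy of $B_c$.
\item If $W$ and $W'$ are the two walls over a cutting arc $\gamma$, then each copy of $W$ is glued to a copy of $W'$ by one fixed homeomorphism $g_\gamma : W \to W'$. It matches the vertices that come from the strands, and it matches the vertices over each end of $\gamma$.
\end{enumerate}
The blocks meet four at a time around each edge, and like the eight octants of $\RR^3$ around each finite vertex.
\end{lemma}

\begin{proof}
For $x \in P$, let $\tau(x) \in S^1 \subset \CC$ be the fourth power of a unit tangent vector to $P$ at $x$.
Since the crossings are orthogonal, $\tau$ is well defined and continuous.
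Retracting each $\Delta_c - Z$ onto $a \cup b$, with each cutting arc sent to its point on $P$, gives a retraction $D - Z \to P$.
We use it to extend $\tau$ to $D - Z$.

As $\Delta_c - Z$ is simply connected, $\tau$ has a continuous fourth root $t_c$ on it, which we choose tangent to $a$ at $c$.
By continuity, $t_c$ is tangent to $a$ along $a$ and normal to $b$ along $b$.
The four maps
\[ (x, \theta) \longmapsto \Bigl( x,\ \pm \sqrt{1 - |x|^2}\; e^{\pm \sqrt{-1}\, \theta}\, t_c(x) \Bigr),
\qquad x \in \Delta_c - Z,\quad 0 \leq \theta \leq \pi/2 , \]
parametrize the four quadrants of the fibers over $\Delta_c - Z$.
Each collapses the intervals over $\partial D$ and pulls $L_P$ back to $(a \times \{0\}) \cup (b \times \{\pi/2\})$.
So they give four copies of $B_c$.
They agree in pairs at $\theta = 0$ and at $\theta = \pi/2$, which proves (1).

The roots chosen on the two sides of a cutting arc differ by a constant power of $\sqrt{-1}$, so the quadrants on the two sides match.
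All four copies are glued by $(x,\theta) \mapsto (x, \theta)$ if the power is even, and by $(x,\theta) \mapsto (x, \pi/2 - \theta)$ if it is odd.
This map respects $L_P$ and the ends of the arc, which proves (2).

An edge of a wall is surrounded by two quadrants on each side of the cutting arc.
Every other edge lies over $\partial D$ and is surrounded by the four quadrants.
At a finite vertex, the four quadrants on each side of the cutting arc form the eight octants.
\end{proof}

\subsection{The blocks as hyperbolic polyhedra}

\begin{lemma}
\label{lem:polyhedra}
Each block $B_c$ has the same cell structure, with the same ideal vertices, as a right-angled hyperbolic polyhedron $Q_c$ whose volume is given in Table $\ref{table:faces}$.
\end{lemma}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccccc}
Type & $1$ & $2$ & $3$ & $4$-$2$ & $5$-$3$ \\
external corners & none & $1$ & $1, 3$ & $4, 1$ & $4, 1, 2$ \\ \hline
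$F_1$ & $b v_4 v_1$ & $b v_4 p_1 q_1$ & $b v_4 p_1 q_1$ & $b p_4 a q_1$ & $b p_4 a$ \\
$F_2$ & $a v_1 v_2$ & $a p_1 q_1 v_2$ & $a p_1 q_1 v_2$ & $a q_1 v_2$ & $a b q_2$ \\
$F_3$ & $b v_2 v_3$ & $b v_2 v_3$ & $b v_2 p_3 q_3$ & $b v_2 v_3$ & $b q_2 v_3$ \\
$F_4$ & $a v_3 v_4$ & $a v_3 v_4$ & $a p_3 q_3 v_4$ & $a v_3 p_4$ & $a v_3 p_4$ \\
$W_1$ & $a v_4 v_1$ & $a v_4 p_1$ & $a v_4 p_1$ & -- & -- \\
$W_2$ & $b v_1 v_2$ & $b q_1 v_2$ & $b q_1 v_2$ & $b q_1 v_2$ & -- \\
$W_3$ & $a v_2 v_3$ & $a v_2 v_3$ & $a v_2 p_3$ & $a v_2 v_3$ & $a q_2 v_3$ \\
$W_4$ & $b v_3 v_4$ & $b v_3 v_4$ & $b q_3 v_4$ & $b v_3 p_4$ & $b v_3 p_4$ \\ \hline
$\vol Q_c$ & $\voct$ & $\frac14 \vcub$ & $\frac52 \vtet$ & $\frac12 \voct$ & $\frac14 \voct$
\end{tabular}
\medskip
\caption{Formula \eqref{eq:faces} written out for each type, and the volumes.}
\label{table:faces}
\end{table}

\begin{proof}
Number the legs as in Figure \ref{fig:cells}. Then \eqref{eq:faces} gives the faces in Table \ref{table:faces}.
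We exhibit polyhedra with these faces; see Figure \ref{fig:solids}.
Their angles and volumes follow from Section \ref{subsec:solids}.

\smallskip
\textit{Types $1$, $4$-$2$ and $5$-$3$.}
Take $Q_c = O$, $O \cap \{y_1 \geq 0\}$ and $O \cap H$, respectively.
Here $a, b$ are the poles $(0,0,\mp\sqrt2)$, and $v_1, \ldots, v_4$ are $(-1,-1,0)$, $(1,-1,0)$, $(1,1,0)$, $(-1,1,0)$.
The points $q_1$, $q_2$, $p_4$ are the midpoints of the segments $v_1 v_2$, $v_2 v_3$, $v_3 v_4$.

\smallskip
\textit{Type $2$.}
Take $Q_c = K \cap H$, with $p_1, q_1 = (0,0,\pm 1)$ and
\[ a = (1,0,1), \quad v_4 = (0,1,1), \quad v_2 = (1,0,-1), \quad b = (0,1,-1), \quad v_3 = (1,1,0) . \]

\smallskip
\textit{Type $3$.}
The quarter cube $C \cap H$ is a triangular prism, with vertices $p_1, q_1 = (0,0,\pm h)$ and
\[ a = (r,0,h), \quad v_4 = (0,r,h), \quad v_2 = (r,0,-h), \quad b = (0,r,-h) . \]
Its faces are $F_1$, $F_2$, $W_1$, $W_2$ and a regular ideal square $S = a v_4 b v_2$.
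The square makes the angle $\pi/6$ with the two mirrors and $\pi/3$ with the two walls, and all other dihedral angles are right.
A second copy, labeled with all indices increased by $2$, has the faces $F_3$, $F_4$, $W_3$, $W_4$ and $S$.
Let $Q_c$ be the union of the two prisms, glued along $S$ by the isometry that preserves the labels.
Along the sides $a v_4$, $v_4 b$, $b v_2$, $v_2 a$ of $S$, the faces that now meet are
$(W_1, F_4)$, $(F_1, W_4)$, $(W_2, F_3)$, $(F_2, W_3)$.
Each pair is a wall and a mirror, so each angle is $\pi/3 + \pi/6 = \pi/2$.
Finally, $\vol Q_c = \frac12 \vol C = \frac52 \vtet$.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.0, font=\footnotesize]
\begin{scope}
\draw (0,1.3) -- (-1.15,-0.3) -- (0,-1.3) -- (1.15,0.3) -- cycle;
\draw (-1.15,-0.3) -- (0.55,-0.3) -- (1.15,0.3);
\draw (0,1.3) -- (0.55,-0.3) -- (0,-1.3);
\draw[dotted] (-1.15,-0.3) -- (-0.55,0.3) -- (1.15,0.3);
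\draw[dotted] (0,1.3) -- (-0.55,0.3) -- (0,-1.3);
\foreach \p in {(0,1.3),(0,-1.3),(-1.15,-0.3),(0.55,-0.3),(1.15,0.3),(-0.55,0.3)}
  {\draw[fill=white] \p circle (2pt);}
\node at (0,1.55) {$b$}; \node at (0,-1.55) {$a$};
\node at (1.42,0.3) {$v_1$}; \node at (-0.22,0.46) {$v_2$};
\node at (-1.42,-0.3) {$v_3$}; \node at (0.27,-0.13) {$v_4$};
\node at (0,-2.05) {$O$};
\end{scope}
\foreach \s/\pp/\qq/\uu/\ww in {3.5/1/1/4/2, 7.2/1/1/4/2, 10.9/3/3/2/4} {
  \begin{scope}[xshift=\s cm]
  \draw (-1,0.65) -- (1.2,0.75) -- (1.2,-1.25) -- (-1,-1.35) -- cycle;
  \draw (-1,0.65) -- (-0.15,1.2) -- (1.2,0.75);
  \draw[dotted] (-0.15,1.2) -- (-0.15,-0.8);
  \draw[dotted] (-1,-1.35) -- (-0.15,-0.8) -- (1.2,-1.25);
  \fill (-0.15,1.2) circle (1.6pt); \fill (-0.15,-0.8) circle (1.6pt);
  \foreach \p in {(-1,0.65),(1.2,0.75),(1.2,-1.25),(-1,-1.35)}
    {\draw[fill=white] \p circle (2pt);}
  \node at (-0.15,1.45) {$p_{\pp}$}; \node at (-0.1,-1.05) {$q_{\qq}$};
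  \node at (-1.25,0.7) {$a$}; \node at (1.45,-1.3) {$b$};
  \node at (1.5,0.8) {$v_{\uu}$}; \node at (-1.28,-1.4) {$v_{\ww}$};
  \end{scope}
}
\begin{scope}[xshift=3.5cm]
\foreach \p in {(-1,0.65),(1.2,0.75),(1.2,-1.25),(-1,-1.35)}
  {\draw \p -- (0.3,-0.25); \draw[fill=white] \p circle (2pt);}
\draw[fill=white] (0.3,-0.25) circle (2pt);
\node at (0.67,-0.25) {$v_3$};
\node at (0.1,-2.05) {$K \cap H$};
\end{scope}
\node at (9.15,-2.05) {two copies of $C \cap H$};
\end{tikzpicture}
\caption{The labeled solids. Ideal vertices are white.}
\label{fig:solids}
\end{figure}

\begin{proof}[Proof of Theorem $\ref{thm:intro}$]
Let $W \subset B_c$ and $W' \subset B_{c'}$ be the walls over a cutting arc $\gamma$.
By Proposition \ref{prop:prime}, at most one end of $\gamma$ lies on $\partial D$.
So the corresponding faces of $Q_c$ and $Q_{c'}$ are both ideal triangles, or both triangles with two ideal vertices and a right angle.
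In either case there is an isometry between them that matches the vertices as $g_\gamma$ does.

Choose homeomorphisms $B_c \to Q_c$, preserving the cells, that turn every $g_\gamma$ into this isometry.
This is possible because the walls of a block are disjoint: prescribe the maps on the walls, and then extend them over the remaining edges, the mirrors and the interior by coning.
Give all four copies of $B_c$ the metric of $Q_c$.
By Lemma \ref{lem:blocks}, all gluings are now isometries, four right angles surround each edge, and eight right-angled octants surround each finite vertex.
Hence we have a hyperbolic metric on $\Int M_P$.

To see that it is complete, fix a small $\varepsilon > 0$.
A horospherical section of $Q_c$ at an ideal vertex is a Euclidean rectangle.
Since walls are never adjacent, the sides of the rectangle that lie on walls are a single side or two opposite sides.
We can therefore choose the horosphere so that all these sides have length $\varepsilon$.
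An isometry between walls matches the horocyclic arcs of length $\varepsilon$, and the mirrors are glued by the identity.
So the rectangles fit together into closed Euclidean surfaces, which bound cusps.
The rest of the manifold is compact, and thus the metric is complete.

By Lemma \ref{lem:polyhedra}, its volume $4 \sum_c \vol Q_c$ equals \eqref{eq:volume}.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:intro}$]
Reassemble the four copies of $Q_c$ along the mirrors that lie in the planes $y_1 = 0$ and $y_2 = 0$.
We obtain four, two and one copies of $O$ for Types $1$, $4$-$2$ and $5$-$3$, and one copy of $K$ for Type $2$.
For Type $3$, the eight prisms form two copies of $C$, one around $p_1 q_1$ and one around $p_3 q_3$, and hence ten regular ideal tetrahedra.
The inequality holds because $Z \neq \emptyset$, and a hyperbolic manifold obtained by Dehn filling cusps of a finite-volume hyperbolic $3$-manifold has strictly smaller volume \cite[Theorem 6.5.6]{Thu}.
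\end{proof}

\begin{example}
Let $P$ be a figure-eight curve in the interior of $D$.
Its only double point is of Type $3$, so $\Int M_P$ consists of two regular ideal cubes and has volume $10 \vtet$.
This is the manifold that is identified by means of link diagrams in \cite{FK25}, in order to treat Type $3$.
\end{example}

\end{document}
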